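\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ber}{Ber}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Worst-Case to Average-Case Reduction for \\ Counting Cliques in Erd\H{o}s-R\'enyi Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boix-Adser\`a, Brennan and Bresler (FOCS 2019) proved that counting $k$-cliques in worst-case $s$-uniform hypergraphs reduces to counting them in Erd\H{o}s-R\'enyi hypergraphs $G(n,c,s)$, at every edge density $c$. We give a short and elementary proof of their theorem. With high probability, the worst-case count equals a single signed sum of clique counts of hypergraphs that are each exactly Erd\H{o}s-R\'enyi. The weights in this sum come from the gambler's strategy of doubling the stake after every loss. The proof needs no finite fields, Chinese remaindering, decoding or Fourier analysis, and no separate passage from $k$-partite to general random hypergraphs.

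The argument also gives somewhat more than the original:
\begin{itemize}
\item \textit{Counting}: The slowdown and the inverse error tolerance are $O(c^{-1}(1-c)^{-1}+s\log n)^{\binom ks}$. The original bound multiplies the two terms that are added here.
\item \textit{Parity}: For the parity of the count, the term $s\log n$ disappears at every density.
\item \textit{Inhomogeneous hypergraphs}: Each hyperedge may have its own probability. This case was left open in the original paper.
\end{itemize}
\end{abstract}

\section{Introduction}

In the Erd\H{o}s-R\'enyi hypergraph $G(n,c,s)$, each $s$-subset of $n$ vertices is chosen as a hyperedge with probability $c$, independently of the others. Boix-Adser\`a, Brennan and Bresler \cite{BBB19}, building on Goldreich and Rothblum \cite{GR18}, showed that an algorithm that counts the $k$-cliques of $G(n,c,s)$ with small error probability can be used to count the $k$-cliques of any hypergraph. Their theorem covers all $k$, $s$ and $c$, and it has become a basic tool in fine-grained average-case complexity.

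Their proof has five stages. It makes the input $k$-partite, and then works modulo many small primes. It randomizes the input along a curve and decodes the answers. It converts random field elements into biased bits by rejection sampling, justified by Fourier analysis. Finally, it removes the $k$-partite structure by inclusion-exclusion. Shorter arguments have since been found for the uniform case $c=1/2$, but we know of none for general $c$. In this paper we keep the first stage, which takes a few lines, and replace the other four by one identity and one coin-tossing lemma.

\subsection{Overview of Main Results}

For constant $k$ our result reads as follows.

\begin{theorem}[Simplified Main Result]\label{thm:simple}
Fix integers $2\le s\le k$, and let $c=c(n)\in(0,1)$ be bounded away from $1$. For some $\Upsilon=O\big((c^{-1}+\log n)^{\binom ks}\big)$, any $O(n^t)$-time algorithm that counts the $k$-cliques of $G(n,c,s)$ with error probability below $1/\Upsilon$ yields an $O(\Upsilon\cdot n^{\max\{t,s\}})$-time algorithm that counts the $k$-cliques of every $n$-vertex $s$-uniform hypergraph with error probability below $1/3$.
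\end{theorem}

This is Theorem 1.1 of \cite{BBB19}, with a smaller $\Upsilon$. The full statements, in which all parameters are arbitrary, are in Section~\ref{sec:statements}. They imply the general counting and parity theorems of that paper (Theorems 2.8 and 2.9). The proofs, in Sections~\ref{sec:reduction} and~\ref{sec:expansions}, rely on no outside result.

\subsection{Overview of Reduction Techniques}

\paragraph{Writing $1$ as a signed sum of biased bits}
We look for integer weights $w_1,\dots,w_m$ and correlated bits $Z_1,\dots,Z_m$, each with law $\Ber(c)$, such that
\[
\sum_i w_i=0\qquad\text{and}\qquad \sum_i w_iZ_i=1\ \text{ with high probability.}
\]
The second sum has mean zero, so we are asking for a fair game that nearly always pays exactly $1$. Doubling the stake after every loss is such a game. It only remains to write each bet in terms of $\Ber(c)$ bits.

\paragraph{Cancelling everything except the cliques}
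Let $F$ be a worst-case $k$-partite hypergraph. Its hyperedges come in $\binom ks$ types, according to the parts they meet. We give each hyperedge of $F$ its own copy of $Z$, and every other $s$-set a single $\Ber(c)$ bit. Choosing one coordinate of $Z$ for each type produces an Erd\H{o}s-R\'enyi hypergraph. We add up the clique counts of all these hypergraphs, each weighted by the product of the chosen $w_i$. A clique of $F$ sees every type once, and contributes a product of factors $\sum_i w_iZ_i=1$. Any other $k$-set misses a type, and contributes a multiple of $\sum_i w_i=0$.

\subsection{Related Work on Worst-Case to Average-Case Reductions}

\paragraph{Earlier proofs}
Goldreich gave an exposition of the argument of \cite{BBB19} for uniformly random $k$-partite graphs \cite{Gol20b}, and a short reduction for the parity of the count in $G(n,1/2,2)$ \cite{Gol20a}. Dalirrooyfard, Lincoln and Vassilevska Williams \cite{DLV20} turned the method of \cite{BBB19} into a general framework.

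The simplest earlier argument for exact counting that we know is due to Dalirrooyfard, Lincoln, Saha and Vassilevska Williams \cite{DLSV25}. They mask each input bit with a random integer and expand the results in binary. Their theorem concerns partite polynomials under the uniform distribution. For cliques it therefore covers only $c=1/2$, and it must be followed by a reduction from $k$-partite to general random hypergraphs. Its error tolerance is about $(\binom ks+k\log n)^{-\binom ks}$, which is worse than that of \cite{BBB19} when $k$ is large.

Amireddy, Behera, Paraashar, Srinivasan and Sudan \cite{ABPSS24,ABPSS25} locally correct low-degree polynomials on the Boolean cube over any Abelian group, also under the uniform distribution. For constant degree their longer arguments tolerate a constant fraction of errors, which ours does not do for exact counting. For the parity of triangles in $G(n,1/2,2)$, error close to $1/2$ can now be tolerated \cite{CMS26,GNSSS26}.

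\paragraph{Sources of the ideas used here}
The $k$-partite construction is taken from \cite{BBB19}. So is the idea of expanding the count over one choice of coordinate per type; that paper credits unbiased binary expansions to \cite{GR17}. The doubling strategy is classical. At $c=1/2$, our Lemma~\ref{lem:expansion} amounts to comparing the binary digits of two consecutive random integers. This is close to the random masks of \cite{DLSV25}, and the correction gadget of \cite{ABPSS24} is also built on consecutive integers. Mixed differences are a standard way to kill the terms of a polynomial that miss a block of variables, and Berkowitz \cite{Ber18} applies them to clique counts for a different purpose.

What we add is twofold. We construct the expansion with exactly $\Ber(c)$ marginals for every real $c$, at an additive cost in length. We also observe that weights summing to zero let one identity carry out the whole reduction.

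\subsection{Notation and Preliminaries}

Logarithms are to base $2$. We write $\cl_k(G)$ for the set of $k$-cliques of an $s$-uniform hypergraph $G$, that is, the $k$-sets all of whose $s$-subsets lie in $E(G)$. Throughout, $2\le s\le k\le n$, since there is nothing to count if $k>n$, and
\[
D=\binom ks .
\]
Hypergraphs are given by the indicator vectors of their hyperedges, and $T(A,n)$ is the worst-case running time of $A$ on $n$-vertex inputs. We work in the word RAM model. As in \cite{BBB19}, a coin of any given bias can be tossed in constant time. Error probabilities on random inputs are over both the input and the algorithm's coins.

\section{Problem Formulations and Main Theorems}\label{sec:statements}

\begin{definition}
Given an $s$-uniform hypergraph $G$, the problem \textsc{\#$(k,s)$-clique} asks for $|\cl_k(G)|$, and \textsc{Parity-$(k,s)$-clique} asks for $|\cl_k(G)|$ modulo $2$.
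\end{definition}

In the next two theorems $C$ is a sufficiently large absolute constant and $c\in(0,1)$ is arbitrary.

\begin{theorem}[Reduction for \textsc{\#$(k,s)$-clique}]\label{thm:count}
Put
\[
\Upsilon=\Big(C\big(c^{-1}(1-c)^{-1}+s\log n\big)\Big)^{D}.
\]
Suppose that $A$ solves \textsc{\#$(k,s)$-clique} on $G(nk,c,s)$ with error probability below $1/\Upsilon$. Then some algorithm $B$ solves it on every $n$-vertex hypergraph with error probability below $1/3$, and
\[
T(B,n)\le \Upsilon\cdot\big(T(A,nk)+(nk)^s\big).
\]
\end{theorem}

\begin{theorem}[Reduction for \textsc{Parity-$(k,s)$-clique}]\label{thm:parity}
The same statement holds for \textsc{Parity-$(k,s)$-clique}, with $\Upsilon$ replaced by $\Upsilon_P=\big(Cc^{-1}(1-c)^{-1}\big)^{D}$.
\end{theorem}

\paragraph{Comparison with the Original Theorems}
Theorem 2.8 of \cite{BBB19} has error tolerance $1/\Upsilon_\#$ and slowdown $(\log n)\cdot\Upsilon_\#$, where
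\[
\Upsilon_\#=\Big(Cc^{-1}(1-c)^{-1}(s\log k+s\log\log n)\log n\Big)^{D}.
\]
Both $c^{-1}(1-c)^{-1}$ and $s\log n$ are at least $2$, so their sum is at most their product. Also $\log k+\log\log n\ge1$. Hence $\Upsilon\le\Upsilon_\#$, and Theorem~\ref{thm:count} implies their theorem for all values of the parameters. Their reduction runs $A$ at density $c$ on $n,2n,\dots,kn$ vertices, while ours needs only the last of these sizes. Similarly, $\Upsilon_P$ is at most each of the two bounds in their Theorem 2.9, up to the choice of $C$.

The theorems are unconditional, and they transfer any worst-case lower bound to the average case. We do not repeat the conditional corollaries of \cite{BBB19}. In particular, the $\tilde\Omega(n^k)$ worst-case bound conjectured there for $s\ge3$ has recently been refuted \cite{Fis26}.

\section{Worst-Case to Average-Case Reduction for $G(n,c,s)$}\label{sec:reduction}

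The reduction is shown in Figure~\ref{fig:reduction}. Section~\ref{sec:partite} justifies its first step, Section~\ref{sec:identity} evaluates the sum that it outputs, and Section~\ref{sec:proofs} completes the proofs. Its randomness comes from the following lemma, which we prove in Section~\ref{sec:expansions}.

\begin{lemma}\label{lem:expansion}
Let $0<\theta\le1/2$ and let $L\ge1$ be an integer. There are $m\le 2L+2/\theta$ weights $w_1,\dots,w_m\in\{\pm1,\pm2,\pm4,\dots,\pm2^{L-1}\}$ with $\sum_i w_i=0$ and with the following property. For every $c\in[\theta,1-\theta]$, one can sample in time $O(m)$ a vector $Z\in\{0,1\}^m$ such that
\begin{enumerate}
\item[(a)] each coordinate $Z_i$ has law $\Ber(c)$, and
\item[(b)] $\ip wZ=1$ with probability $1-2^{-L}$, and $\ip wZ=1-2^L$ otherwise.
\end{enumerate}
\end{lemma}

\begin{definition}[$k$-Partite Hypergraphs]
An $s$-uniform hypergraph whose vertices carry labels in $[k]$ is $k$-partite if the vertices of each hyperedge have distinct labels. The type of a hyperedge $e$ is its set of labels $\tau(e)\in\binom{[k]}s$.
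\end{definition}

Since $s\ge2$, any two vertices of a $k$-clique lie in a common hyperedge. A $k$-clique of a $k$-partite hypergraph thus has one vertex of each label, and exactly one hyperedge of each type.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm} \textsc{Signed-Sum}$(G,k,A,c,L)$

\smallskip
\textit{Inputs}: an $s$-uniform hypergraph $G$ on $[n]$, a blackbox $A$, and parameters $k,c,L$. Take $m$, $w$ and $Z$ from Lemma~\ref{lem:expansion} with $\theta=\min\{c,1-c\}$.
\begin{enumerate}
\item Form the $k$-partite hypergraph $F$ of Lemma~\ref{lem:partite}.
\item For each $e\in E(F)$, draw an independent copy $Z^e$ of $Z$. Form a set $R$ by independently including, with probability $c$, each $s$-subset of $V(F)$ that is not in $E(F)$.
\item For each map $a:\binom{[k]}s\to[m]$, let $w_a=\prod_{S\in\binom{[k]}s} w_{a(S)}$, and let $H_a$ be the hypergraph on $V(F)$ with
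\[
E(H_a)=R\cup\big\{e\in E(F): Z^e_{a(\tau(e))}=1\big\}.
\]
\item Output $\sum_a w_a\cdot A(H_a)$.
\end{enumerate}
\end{minipage}}
\caption{The complete reduction. For parity, take $L=1$ and reduce the output modulo $2$.}
\label{fig:reduction}
\end{figure}

\subsection{Reduction to $k$-Partite Hypergraphs}\label{sec:partite}

This step is Lemma 3.3 of \cite{BBB19}. We include its proof.

\begin{lemma}\label{lem:partite}
Given $G$ on $[n]$, let $F$ have vertex set $[n]\times[k]$, with $(v,t)$ labelled $t$. Its hyperedges are the sets $\{(v_1,t_1),\dots,(v_s,t_s)\}$ with $v_1<\dots<v_s$, $t_1<\dots<t_s$ and $\{v_1,\dots,v_s\}\in E(G)$. Then $F$ is $k$-partite and $|\cl_k(F)|=|\cl_k(G)|$.
\end{lemma}

\begin{proof}
By construction $F$ is $k$-partite, so its $k$-cliques have the form $\{(v_1,1),\dots,(v_k,k)\}$. Any two of these vertices share a hyperedge, which forces $v_1<\dots<v_k$. For an increasing sequence $v_1,\dots,v_k$, this set is a clique of $F$ exactly when $\{v_1,\dots,v_k\}$ is a clique of $G$.
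\end{proof}

\subsection{Counting $k$-Cliques as a Signed Sum}\label{sec:identity}

\begin{lemma}\label{lem:identity}
Let $F$ be any $k$-partite hypergraph. For every outcome of Step 2,
\begin{equation}\label{eq:identity}
\sum_a w_a\,|\cl_k(H_a)|=\sum_{K\in\cl_k(F)}\ \prod_{e\in\binom Ks}\ip w{Z^e}.
\end{equation}
\end{lemma}

\begin{proof}
For a $k$-set $K\subseteq V(F)$, let $I_K(a)$ indicate that $K$ is a clique of $H_a$. The left side of \eqref{eq:identity} is the sum over all $K$ of $\sum_a w_aI_K(a)$.

If $K$ is not a clique of $F$, it contains fewer than $D$ hyperedges of $F$, so some type $S$ does not occur among them. Then $I_K(a)$ does not depend on $a(S)$. Summing over $a(S)$ first produces the factor $\sum_i w_i=0$.

If $K$ is a clique of $F$, let $e_S$ be its unique hyperedge of type $S$. Then $I_K(a)=\prod_S Z^{e_S}_{a(S)}$, and the distributive law gives
\[
\sum_a w_aI_K(a)=\sum_a\prod_S w_{a(S)}Z^{e_S}_{a(S)}=\prod_S\ip w{Z^{e_S}}.\qedhere
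\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:count}, \ref{thm:parity} and \ref{thm:simple}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $B$ be \textsc{Signed-Sum} with $L=\lceil\log(6(nk)^s)\rceil$. We have $L\le4s\log n$ and $1/\theta\le c^{-1}(1-c)^{-1}$. Hence $m\le8\big(c^{-1}(1-c)^{-1}+s\log n\big)$, and $6m^D\le\Upsilon$ once $C\ge48$.

\textit{Correctness.} Fix $a$. Distinct $s$-sets enter $H_a$ independently, and by Lemma~\ref{lem:expansion}(a) each does so with probability $c$. Thus $H_a\sim G(nk,c,s)$. By a union bound, the probability that $A$ errs on any of the $m^D$ queries is below $m^D/\Upsilon\le1/6$. By Lemma~\ref{lem:expansion}(b), the probability that $\ip w{Z^e}\ne1$ for some $e\in E(F)$ is at most $(nk)^s2^{-L}\le1/6$. If neither event occurs, then \eqref{eq:identity} shows that the output is $|\cl_k(F)|=|\cl_k(G)|$.

\textit{Running time.} Steps 1 and 2 take time $O(m(nk)^s)$, and each $H_a$ is written down in time $O((nk)^s)$. The answer is less than $n^k$, so Step 4 can be computed modulo $2^{k\lceil\log n\rceil}$. Each $w_a$ is a signed power of two, so each term costs one shift and one addition, in time $O(D+k\log n)=O((nk)^s)$. The total is $O\big(m^D(T(A,nk)+(nk)^s)\big)$, and the implied constant is absorbed into $C$.
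\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Take $L=1$, so that $m\le3c^{-1}(1-c)^{-1}$, and work modulo $2$. Every $\ip w{Z^e}$ is now $\pm1$, so the right side of \eqref{eq:identity} always has the parity of $|\cl_k(G)|$. The output can be wrong only if $A$ errs, which has probability below $m^D/\Upsilon_P\le1/3$ once $C\ge9$. The running time is bounded as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
This is Theorem~\ref{thm:count} for constant $k$, except that the queries should have $n$ vertices, because $c$ may vary with $n$. Cut each of the $k$ parts of $F$ into at most $2k$ blocks of size at most $n/k$. Choosing one block from each part induces a $k$-partite piece of $F$, and each clique lies in exactly one of these $O(1)$ pieces. Pad each piece to $n$ vertices with isolated vertices, and apply Steps 2--4 to it. By the analysis above, this counts its cliques with error probability below $1/3$, using queries drawn from $G(n,c,s)$. Take a majority over $O(1)$ repetitions for each piece, and add the results.
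\end{proof}

\section{Random Signed Expansions}\label{sec:expansions}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
\textit{1. Double after every loss.} Toss a fair coin until it shows heads or $L$ tosses have been made. For $i\in[L]$, let $\xi_i$ be $1$ if toss $i$ is heads, $-1$ if it is tails, and $0$ if it is not made. Then $\xi_i$ takes each of the values $\pm1$ with probability $2^{-i}$. If toss $t$ is heads, then
\[
\sum_{i=1}^L2^{i-1}\xi_i=2^{t-1}-(1+2+\dots+2^{t-2})=1.
\]
With the remaining probability $2^{-L}$, all tosses are tails and the sum is $1-2^L$.

\textit{2. Spread each bet over several slots.} Let $r_i=\lceil2^{-i}/\theta\rceil$, and independently choose a uniform $J_i\in[r_i]$. For $j\in[r_i]$, put $\xi_{ij}=\xi_i$ if $j=J_i$, and $\xi_{ij}=0$ otherwise. Then $\sum_j\xi_{ij}=\xi_i$, and $\xi_{ij}$ takes each of the values $\pm1$ with probability $p_i=2^{-i}/r_i\le\theta$.

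\textit{3. Write each slot as a difference of two bits.} Set
\[
(Z^+_{ij},Z^-_{ij})=
\begin{cases}
(1,0)&\text{if }\xi_{ij}=1,\\
(0,1)&\text{if }\xi_{ij}=-1,\\
(b,b)&\text{if }\xi_{ij}=0,\text{ for a fresh bit } b\sim\Ber\big(\frac{c-p_i}{1-2p_i}\big).
\end{cases}
\]
The bias of $b$ lies in $[0,1]$ because $p_i\le c\le1-p_i$. (If $p_i=1/2$, then $c=1/2$ and the last case never occurs.) Each of the two bits equals $1$ with probability $p_i+(c-p_i)=c$, and $Z^+_{ij}-Z^-_{ij}=\xi_{ij}$.

Let $Z$ list all the bits $Z^\pm_{ij}$, and give $Z^\pm_{ij}$ the weight $\pm2^{i-1}$. The weights sum to zero and do not depend on $c$. Step 3 gives (a). Since $\ip wZ=\sum_i2^{i-1}\xi_i$, Step 1 gives (b). Finally, $m=2\sum_i r_i\le2L+2/\theta$, and the construction uses $O(m)$ biased coin tosses.
\end{proof}

\section{Extensions and Open Problems}

\paragraph{Inhomogeneous Erd\H{o}s-R\'enyi Hypergraphs}
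Suppose that each $s$-subset $e$ of the $nk$ vertices is a hyperedge independently with its own given probability $c(e)\in[\theta,1-\theta]$. Section 6 of \cite{BBB19} asks for a reduction to this model, where the last stage of that proof fails. The weights in Lemma~\ref{lem:expansion} depend only on $\theta$ and $L$. In Step 2 of Figure~\ref{fig:reduction} we may therefore sample $Z^e$, or the membership of $e$ in $R$, with $c(e)$ in place of $c$. Every $H_a$ then has the required law, and \eqref{eq:identity} is unaffected. So Theorems~\ref{thm:count} and~\ref{thm:parity} hold in this model, with $1/\theta$ in place of $c^{-1}(1-c)^{-1}$.

\paragraph{Larger Error Tolerance}
For constant $k$ and $c$, Theorem~\ref{thm:count} tolerates error of order $(\log n)^{-D}$, because all of its queries must be answered correctly. The local correctors of \cite{ABPSS25} tolerate constant error at $c=1/2$. It would be interesting to reach constant error at every constant density by an argument as short as the one above.

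\begin{thebibliography}{GNSSS26}

\bibitem[ABPSS24]{ABPSS24}
P.~Amireddy, A.~R. Behera, M.~Paraashar, S.~Srinivasan and M.~Sudan.
Local correction of linear functions over the Boolean cube.
STOC 2024. arXiv:2403.20305.

\bibitem[ABPSS25]{ABPSS25}
P.~Amireddy, A.~R. Behera, M.~Paraashar, S.~Srinivasan and M.~Sudan.
Low degree local correction over the Boolean cube.
SODA 2025. arXiv:2411.07374.

\bibitem[BBB19]{BBB19}
E.~Boix-Adser\`a, M.~Brennan and G.~Bresler.
The average-case complexity of counting cliques in Erd\H{o}s-R\'enyi hypergraphs.
FOCS 2019. Numbering refers to the full version, arXiv:1903.08247.

\bibitem[Ber18]{Ber18}
R.~Berkowitz.
A local limit theorem for cliques in $G(n,p)$.
arXiv:1811.03527, 2018.

\bibitem[CMS26]{CMS26}
G.~Couteau, N.~Melissaris and T.~R. Sajith.
Hardness self-amplification in linear algebra and fine-grained cryptography.
arXiv:2611.04680, 2026.

\bibitem[DLSV25]{DLSV25}
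M.~Dalirrooyfard, A.~Lincoln, B.~Saha and V.~Vassilevska Williams.
Average-case hardness of parity problems: Orthogonal Vectors, $k$-SUM and more.
SODA 2025. arXiv:2503.21951.

\bibitem[DLV20]{DLV20}
M.~Dalirrooyfard, A.~Lincoln and V.~Vassilevska Williams.
New techniques for proving fine-grained average-case hardness.
FOCS 2020. arXiv:2008.06591.

\bibitem[Fis26]{Fis26}
N.~Fischer.
The Hyperclique Hypothesis is false.
arXiv:2611.03880, 2026.

\bibitem[GNSSS26]{GNSSS26}
A.~Golovnev, S.~Nagargoje, I.~Shinkar, H.~Singh and N.~Stephens-Davidowitz.
Worst-case to average-case reductions for linear algebra: optimal, simple, and general.
arXiv:2612.21504, 2026.

\bibitem[Gol20a]{Gol20a}
O.~Goldreich.
On counting $t$-cliques mod 2.
ECCC TR20-104, 2020.

\bibitem[Gol20b]{Gol20b}
O.~Goldreich.
Memo on the main result of \cite{BBB19}, 2020.
\url{https://www.wisdom.weizmann.ac.il/~oded/MC/on-bbb.pdf}.

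\bibitem[GR17]{GR17}
O.~Goldreich and G.~N. Rothblum.
Worst-case to average-case reductions for subclasses of P.
ECCC, 2017.

\bibitem[GR18]{GR18}
O.~Goldreich and G.~N. Rothblum.
Counting $t$-cliques: worst-case to average-case reductions and direct interactive proof systems.
FOCS 2018.

\end{thebibliography}

\end{document}
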